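\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\sft}{\mathsf t}
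\newcommand{\sfq}{\mathsf q}
\newcommand{\sfy}{\mathsf y}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfD}{\mathsf D}
\newcommand{\oC}{\overline C}
\newcommand{\Gdir}{\Gamma_{\mathrm{Dir}}}
\newcommand{\Hdir}{H^1_{\mathrm{Dir}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Diss}{Diss}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title[Balanced Viscosity solutions at finite strain]{Balanced Viscosity solutions for elasto-plasticity coupled with damage at finite strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a rate-independent model for multiplicative von Mises plasticity and gradient damage at finite strain as the slow-loading limit of its viscous, possibly dynamic, counterpart. The stored energy contains a quadratic higher gradient of the deformation, but no hardening and no plastic gradient. No convexity in the deformation and no non-degeneracy of the equilibria are assumed, so the body may buckle and snap through. In both the single-rate and the multi-rate regime the limits are Balanced Viscosity solutions: they satisfy an exact energy balance, and viscous dissipation concentrates at countably many jump times. The uniform length estimate on which the theory for coupled systems has rested is replaced by an envelope theorem for critical points.
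\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a slowly loaded solid that undergoes large deformations, plastic flow, and damage. We prove that its motion converges to a rate-independent evolution with an exact energy balance, and we describe the jumps of that evolution. We begin with the limit model.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. The unknowns are the \emph{deformation} $y$, the \emph{damage variable} $z\in[0,1]$ (with $z=1$ for sound material), and the \emph{plastic distortion} $P$, where $\nabla y=F_{\rm e}P$ and $\det P=1$. With $U_{\rm e}=(F_{\rm e}^\top F_{\rm e})^{1/2}$, the stored energy density is
\[
\Psi=\tfrac12G(z)\,|\dev\log U_{\rm e}|^2+W(\nabla y,z).
\]
The first term is Hencky's shear energy. The smooth function $W$ contains the volumetric energy and the energy stored by damage. The system is made of
\begin{subequations}\label{RIS}
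\begin{itemize}
\item[-] the momentum balance
\begin{equation}
-\operatorname{div}\partial_F\Psi+Ay=f,
\end{equation}
where $A$ is the linear operator associated with a higher-gradient energy;
\item[-] the flow rule for damage
\begin{equation}\label{RIS-z}
\partial\mathrm R(\dot z)-\Delta z+\partial_z\Psi\ni0,
\end{equation}
where $\mathrm R(\zeta)=\kappa|\zeta|$ for $\zeta\le0$ and $\mathrm R(\zeta)=+\infty$ for $\zeta>0$;
\item[-] the von Mises flow rule with damage-dependent yield stress $K(z)$,
\begin{equation}\label{RIS-p}
K(z)\,\partial|\dot PP^{-1}|\ni\Sigma:=G(z)\dev\log U_{\rm e}.
\end{equation}
\end{itemize}
\end{subequations}
Here $\Sigma$ is the deviatoric Mandel stress of the shear energy. Law \eqref{RIS-p} is the standard one in computational plasticity \cite{Simo}, and related couplings with gradient damage are used to simulate ductile fracture \cite{AKD}.

At small strain, the coupled model goes back to Alessi, Marigo, and Vidoli \cite{AMV}. Its Energetic solutions were constructed in \cite{Cri}. These rest on global minimization, which lets the system cross energy barriers. The vanishing-viscosity method \cite{EM} avoids this and leads to \emph{Balanced Viscosity} (BV) solutions \cite{MRS-JEMS}. It was applied to small-strain elasto-plastic damage in \cite{CL}, with viscosity in $z$ only. Crismale and Rossi \cite{CR} then treated viscosity in all the variables; see also \cite{CLR1,CLR2}. At finite strain, with a gradient term for $P$, one has Energetic solutions \cite{MM,GS,MSZ}, Visco-Energetic solutions \cite{Ros}, and viscoplastic solutions for fixed viscosity \cite{MRS-finite}. We know of no published vanishing-viscosity result for finite-strain plasticity.

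\subsection*{Vanishing viscosity and inertia at large strains}
We approximate \eqref{RIS} by
\begin{subequations}\label{RD}
\begin{align}
&\varrho\,\eps^2\nu^2\ddot y-\operatorname{div}\big(\eps\nu\,\nabla y\,\sym(\nabla y^\top\nabla\dot y)+\partial_F\Psi\big)+Ay=f,\\
&\partial\mathrm R(\dot z)+\eps\dot z-\Delta z+\partial_z\Psi\ni0,\\
&K(z)\,\partial|\dot PP^{-1}|+\eps\nu\,\dot PP^{-1}\ni\Sigma.
\end{align}
\end{subequations}
The viscous stress is frame-indifferent. For fixed $\nu,\varrho>0$, the limit $\eps\downarrow0$ describes one given dynamic body that is loaded more and more slowly. The choice $\varrho=0$ neglects inertia. As in \cite{CR}, letting $\nu\downarrow0$ gives the \emph{multi-rate} regime, in which $y$ and $P$ relax faster than $z$.

The analysis in \cite{CR}, and the general theory of coupled systems in \cite{MRS-multi,MR}, use a uniform bound on the \emph{length} of the trajectory of the elastic variable. No rate-independent dissipation acts on that variable, and the bound is deduced from uniform convexity of the energy in it. At finite strain this convexity is lost. The deformation can jump on its own, and the equilibria can be degenerate or form continua.

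Two neighboring theories allow nonconvexity, but do not cover this situation. The vanishing-inertia analysis of Riva, Scilla, and Solombrino \cite{RSS} requires a rate-independent dissipation that is coercive in \emph{all} the variables. Agostiniani, Rossi, and Savar\'e \cite{ARS}, following \cite{AR}, treat gradient flows with \emph{no} rate-independent dissipation. They show that the viscous dissipation becomes purely atomic when the critical set is countably $\mathscr H^1$-rectifiable, a property that they prove to be generic. In a coupled system the equilibria depend on the unknown history of $(z,P)$, so such a condition cannot be read off from the data.

\subsection*{Our results}
Our main result is Theorem \ref{th:main}, restated in the original time variable in Corollary \ref{cor:time}. Let $\eps_k\downarrow0$, $\nu_k\to\nu\in[0,1]$, and $\varrho_k\to\varrho\in[0,1]$. Under the assumptions of Section \ref{s:2}, which concern only the data, a subsequence of the solutions to \eqref{RD} converges to a BV solution of \eqref{RIS}. In particular:
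\begin{enumerate}
\item outside a countable set of times, the limit satisfies the momentum balance and the yield conditions for plasticity and damage;
\item the Energy-Dissipation balance holds as an equality, and the viscous dissipation converges to a purely atomic measure;
\item at the jumps, the fast transitions solve the viscous system with frozen load. For $\varrho=0$ their cost is the finite-strain version of the contact potentials in \cite{CR}.
\end{enumerate}
After reparameterization, the internal variables and the energies converge uniformly. The deformations converge up to connected sets of equilibria of equal energy, and uniformly if the equilibria are isolated.

The main difficulty is to exclude a diffuse loss of energy along a deformation that is only measurable in time. The internal variables are Lipschitz in $L^1$ with respect to the new parameter, so $y$ is a critical point of a Lipschitz family of smooth functionals. Theorem \ref{th:env} shows that the corresponding critical value can be differentiated, almost everywhere, \emph{as if $y$ were frozen}. Its proof adapts the induction in Sard's theorem \cite{Sard} and the finite-dimensional reduction in \cite{Smale}; for envelope formulae in the definable setting see \cite{Pau}. We combine it with convergence of graphs, an idea taken from \cite{ARS}.

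The second difficulty is compactness of the plastic strain without a gradient term. The tensor $p=P^\top P$ lives on a manifold of nonpositive curvature, on which Hencky's energy is a squared distance. This yields an estimate for the spatial oscillation of $p$ that involves no time derivative of $y$. It is a curved analogue of a classical estimate for the sweeping process \cite{Mor}.

We need the higher gradient of $y$, although its coefficient may be arbitrarily small (see Remark \ref{rmk:sharp}). For this reason our theorem does not contain the perfectly plastic result of \cite{CR}. Damage is incomplete, the Dirichlet datum is constant in time, and self-contact is not considered.

\paragraph{\bf Plan of the paper.}
Section \ref{s:2} lists the assumptions. In Section \ref{s:3} we solve the viscous system and prove estimates that are uniform in $\eps,\nu,\varrho$. Section \ref{s:4} defines BV solutions and carries out the limit. The envelope theorem is proved in Appendix \ref{s:A}.

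\section{Setup and assumptions}\label{s:2}
\begin{notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $(\cdot,\cdot)$ for the $L^2$ product, and we set $0\cdot\infty=0$. The operator $L$ is $-\Delta$ on $L^2(\Omega)$ with Neumann conditions, and $\Phi(z)=\frac12\|\nabla z\|_2^2$.

Let $\bbP$ be the set of symmetric positive definite matrices of determinant one, with the Riemannian metric $|\dot p|_p=\frac12|p^{-1/2}\dot p\,p^{-1/2}|$ and distance $d$. It is complete, simply connected, and nonpositively curved \cite[Ch.~II.10]{BH}. Hence $d^2$ is smooth, and $d(c,\cdot)$ is convex along geodesics for each $c\in\bbP$. The gradient of $\frac12d(c,\cdot)^2$ at $p$ is $-\Log_pc$, where $\Log_p$ is the inverse of the Riemannian exponential map. The matrix logarithm is a global chart, bi-Lipschitz on bounded sets, which we use to define spaces of $\bbP$-valued maps. Velocities in $\bbP$ are always measured in the Riemannian metric.
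\end{notation}

\paragraph{\bf The reference configuration and the higher gradient.}
Let $\Gdir\subset\partial\Omega$ be nonempty and relatively open, and let $m>1+\frac n2$. Denote by $\Hdir$ the maps in $H^1(\Omega;\R^n)$ that vanish on $\Gdir$, and set $V=H^m\cap\Hdir$. We assume that
\begin{equation}\label{H-a}
a\ \text{ is a bounded symmetric bilinear form on $H^m(\Omega;\R^n)$, coercive on $V$.}
\end{equation}

\paragraph{\bf The constitutive functions.}
We assume $\kappa\ge0$ and
\begin{equation}\label{H-W}
\begin{aligned}
&G\in C^\infty([0,1]),\quad G>0,\quad G'(0)=0;\qquad K>0\text{ is Lipschitz and nondecreasing};\\
&W\in C^\infty(\mathrm{GL}^+(n)\times[0,1]),\qquad \partial_zW(F,0)\le\kappa,\qquad W(F,z)\ge c\,(\det F)^{-r}-C,
\end{aligned}
\end{equation}
with $c>0$ and $r\min\{1,m-1-\frac n2\}>n$. The conditions at $z=0$ keep $z$ nonnegative. Put $\oC(F)=(\det F)^{-2/n}F^\top F\in\bbP$. If $F=F_{\rm e}P$ and $p=P^\top P$, then
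\[
\Log_p\oC(F)=2P^\top(\dev\log U_{\rm e})P,\qquad d(\oC(F),p)=|\dev\log U_{\rm e}|,\qquad \dot p=2P^\top\sym(\dot PP^{-1})P.
\]
We may therefore work with $p$ in place of $P$, and with
\[
\Psi(F,z,p)=\tfrac12G(z)\,d(\oC(F),p)^2+W(F,z).
\]

\paragraph{\bf The energy and the data.}
Fix $T>0$, $y_0\in H^m(\Omega;\R^n)$, and a load $\ell\in C^1([0,\infty);H^1(\Omega;\R^n)^*)$, which collects volume and surface forces. The state space is
\[
\bfQ=\{q=(y,z,p):\ y\in y_0+V,\ \min_{\overline\Omega}\det\nabla y>0,\ z\in H^1(\Omega;[0,1]),\ p\in L^\infty(\Omega;\bbP)\},
\]
with the topology of $H^m\times H^1\times L^2$. The energy is
\[
\cE(t,q)=\int_\Omega\Psi(\nabla y,z,p)\dd x+\tfrac12a(y,y)+\Phi(z)-\langle\ell(t),y\rangle .
\]
The initial state $q_0=(y_0,z_0,p_0)\in\bfQ$ satisfies
\begin{equation}\label{H-0}
\rmD_y\cE(0,q_0)=0\ \text{ in }V^*,\qquad Lz_0\in L^\infty(\Omega).
\end{equation}
Assumptions \eqref{H-a}--\eqref{H-0} are in force throughout. They hold, for example, for $q_0=(\mathrm{id},1,I)$, $\ell(0)=0$, and the frame-indifferent choices
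\[
a(y,y)=\eta\sum_{j=2}^m\|\nabla^jy\|_2^2,\qquad G=z^2+\eta,\qquad W=(z^2+\eta)\big((\det F)^r+(\det F)^{-r}-2\big)+(1-z)^2,
\]
with any $\eta>0$, if $m$ is an integer and $\Gdir$ is not contained in a hyperplane.

\paragraph{\bf The viscous dissipation and the slopes.}
Set
\[
b_y(v,w)=\int_\Omega\sym(\nabla y^\top\nabla v):\sym(\nabla y^\top\nabla w)\dd x.
\]
If $y\in H^m$ has $\det\nabla y>0$ and $\|y\|_{H^m}+\int_\Omega(\det\nabla y)^{-r}\dd x\le C$, then, for some $c>0$ depending on $C$,
\begin{equation}\label{korn}
\det\nabla y\ge c\ \text{ in }\overline\Omega,\qquad b_y(v,v)\ge c\|v\|_{H^1}^2\ \text{ for all }v\in\Hdir .
\end{equation}
The first bound is due to Healey and Kr\"omer \cite{HK}; it holds because $\nabla y$ is bounded in $C^\gamma$ for some $\gamma>n/r$. The second is Pompe's Korn inequality \cite{Pom}, in the uniform version of \cite[Thm.~3.3]{MRou}.

With $g(q)=\partial_z\Psi(\nabla y,z,p)-\kappa$, the three slopes are
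\begin{gather*}
\cS_y(t,q)=\|\rmD_y\cE(t,q)\|_{V^*},\qquad \cS_p(q)=\big\|\big(G(z)\,d(\oC(\nabla y),p)-K(z)\big)_+\big\|_2,\\
\cS_z(q)=\sup\big\{(\nabla z,\nabla\varphi)+(g(q),\varphi):\ \varphi\in H^1(\Omega),\ \varphi\ge0,\ \|\varphi\|_2\le1\big\}\in[0,\infty].
\end{gather*}
If $Lz\in L^2$, then $\cS_z=\|(Lz+g)_+\|_2$. The vanishing of the slopes expresses the momentum balance and the two yield conditions. For $\nu\in[0,1]$ and $v\in\Hdir$ we put
\[
\cV_\nu(q,v)=b_y(v,v)+\cS_p(q)^2+\nu\,\cS_z(q)^2,\qquad \cN_\nu(t,q,v)=\cV_\nu(q,v)+\cS_y(t,q)^2 .
\]
On sets of states with $p$ uniformly bounded, $\cE$, $\cS_y$, and $\cS_p$ are continuous and $\cS_z$ is lower semicontinuous. There $\cV_\nu$ and $\cN_\nu$ are lower semicontinuous in all their arguments, including $\nu$.

\paragraph{\bf The rate-independent dissipation.}
As in \cite{Cri}, for a curve $(z,p)$ with $z$ nonincreasing we set
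\begin{equation}\label{diss}
\Diss(s_1,s_2)=\kappa\|z(s_2)-z(s_1)\|_1+\sup\sum_i\int_\Omega K(z(r_i))\,d(p(r_i),p(r_{i-1}))\dd x,
\end{equation}
where the supremum is over the partitions $(r_i)$ of $[s_1,s_2]$. Since $K(z)$ is nonincreasing along the curve, the sums increase under refinement, so $\Diss$ is additive. It is also invariant under continuous nondecreasing reparameterizations. It is lower semicontinuous under pointwise convergence, in $L^1(\Omega)$, of uniformly bounded curves.

\section{The viscous system: existence and uniform estimates}\label{s:3}
We write \eqref{RD} in the fast time $\tau=t/(\eps\nu)$, in a form that also covers the jump transitions.

\begin{problem}\label{prob}
Given $\varrho,\nu\in[0,1]$, a compact interval $I$, and an affine map $\hat t:I\to[0,\infty)$, find $q\in C(I;\bfQ)$ with
\[
y\in W^{1,\infty}(I;H^m)\cap H^2(I;H^1),\qquad z\in H^1(I;L^2),\qquad p,\,p_\tau\in L^\infty(I\times\Omega),
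\]
and with $Lz\in L^2(I;L^2)$ if $\nu>0$, such that almost everywhere
\begin{subequations}\label{S}
\begin{align}
&\varrho\,(y_{\tau\tau},\varphi)+b_y(y_\tau,\varphi)+\langle\rmD_y\cE(\hat t,q),\varphi\rangle=0\qquad\text{for all }\varphi\in V,\label{Sy}\\
&z_\tau=-\nu\,(Lz+g(q))_+,\label{Sz}\\
&p_\tau=\big(G(z)\,d(\oC,p)-K(z)\big)_+\,\frac{\Log_p\oC}{d(\oC,p)},\qquad \oC=\oC(\nabla y).\label{Sp}
\end{align}
\end{subequations}
For $\nu=0$, \eqref{Sz} means $z_\tau=0$. If $\hat t$ is constant, we say that the load is \emph{frozen}.
\end{problem}
Since $K>0$, the right-hand side of \eqref{Sp} is a locally Lipschitz function of $(\nabla y,z,p)$.

\begin{lemma}\label{l:bal}
Every solution of Problem \ref{prob} satisfies, for $\tau_1\le\tau_2$,
\begin{equation}\label{bal}
\Big[\cE(\hat t,q)+\frac\varrho2\|y_\tau\|_2^2\Big]_{\tau_1}^{\tau_2}+\Diss(\tau_1,\tau_2)+\int_{\tau_1}^{\tau_2}\cV_\nu(q,y_\tau)\dd\tau=\int_{\tau_1}^{\tau_2}\partial_t\cE(\hat t,q)\,\hat t_\tau\dd\tau,
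\end{equation}
and $\Diss(\tau_1,\tau_2)=\int_{\tau_1}^{\tau_2}\int_\Omega\big(\kappa|z_\tau|+K(z)|p_\tau|\big)\dd x\dd\tau$.
\end{lemma}
\begin{proof}
The sums in \eqref{diss} are bounded by $\iint K(z)|p_\tau|$. They converge to it as the mesh tends to zero, because $z(\cdot,x)$ is continuous and $p(\cdot,x)$ is Lipschitz for a.e.\ $x$. If $\nu>0$, then $\Phi(z)_\tau=(Lz,z_\tau)$ by \cite[Lemme~3.3]{Bre}, and \eqref{Sz} gives $(Lz+\partial_z\Psi,z_\tau)=-\kappa\|z_\tau\|_1-\nu\cS_z^2$. By \eqref{Sp}, $\partial_p\Psi[p_\tau]=-(K(z)+|p_\tau|)|p_\tau|$ and $\|p_\tau\|_2=\cS_p$. It remains to add \eqref{Sy} with $\varphi=y_\tau$.
\end{proof}

For $\delta>0$ let $J_\delta=(1+\delta L)^{-1}$, $L_\delta=(1-J_\delta)/\delta$, and
\[
\Phi_\delta(z)=\tfrac12(L_\delta z,z)=\Phi(J_\delta z)+\tfrac1{2\delta}\|z-J_\delta z\|_2^2\le\Phi(z).
\]
Set $L_0=L$ and $\Phi_0=\Phi$. The operator $J_\delta$ preserves positivity and constants, so it is a contraction on $L^\infty$. Let $V_j$ be nondecreasing subspaces of $V$ with dense union, and let $0\le\delta_j\to0$. An \emph{approximate solution} $q_j$ satisfies \eqref{S} with $V_j$ and $L_{\delta_j}$ in place of $V$ and $L$. The case $V_j=V$, $\delta_j=0$ is allowed.

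\begin{lemma}\label{l:closed}
Let $q_j$ be approximate solutions on $I=[\tau_1,\tau_2]$, with $\nu_j>0$ and $(\varrho_j,\nu_j,\hat t_j)\to(\varrho,\nu,\hat t)$. Suppose that $q_j\to q$ in $C(I;C^1(\overline\Omega)\times L^2\times L^2)$ and $\Phi_{\delta_j}(z_j(\tau_1))\to\Phi(z(\tau_1))$. Suppose also that $y_j$ is bounded in $W^{1,\infty}(I;H^m)\cap H^2(I;H^1)$, that $p_j$ is uniformly bounded, and that
\[
\det\nabla y_j\ge c,\quad 0\le z_j\le1,\quad\Phi_{\delta_j}(z_j)\le C,\quad L_{\delta_j}z_j\ge-C,\quad\int_I\|\partial_\tau z_j\|_2^2\dd\tau\le C\nu_j .
\]
Then $q$ solves Problem \ref{prob}.
\end{lemma}
\begin{proof}
The limit in \eqref{Sy} and \eqref{Sp} is immediate, and so is the one in \eqref{Sz} if $\nu=0$. Let $\nu>0$. Then $\xi_j=L_{\delta_j}z_j+g(q_j)$ is bounded in $L^2(I;L^2)$, so $\xi_j\rightharpoonup\xi=Lz+g(q)$ and $(\xi_j)_+\rightharpoonup-z_\tau/\nu$. Moreover,
\[
\nu_j\int_I(\xi_j,(\xi_j)_+)\dd\tau=\Phi_{\delta_j}(z_j(\tau_1))-\Phi_{\delta_j}(z_j(\tau_2))-\int_I(g(q_j),\partial_\tau z_j)\dd\tau .
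\]
Since $\liminf_j\Phi_{\delta_j}(z_j(\tau_2))\ge\Phi(z(\tau_2))$, the upper limit of the right-hand side is at most $-\int_I(\xi,z_\tau)\dd\tau$. Maximal monotonicity of $\xi\mapsto\xi_+$ now gives $-z_\tau/\nu=\xi_+$ \cite[Prop.~2.5]{Bre}. Finally, $z$ is continuous in $H^1$ because $\Phi(z)$ is continuous.
\end{proof}

\begin{theorem}\label{th:visc}
Let $\eps,\nu\in(0,1]$, $\varrho\in[0,1]$, $I=[0,T/(\eps\nu)]$, and $\hat t(\tau)=\eps\nu\tau$. Problem \ref{prob} has a unique solution with $q(0)=q_0$ and $y_\tau(0)=0$. With constants independent of $\eps,\nu,\varrho$, it satisfies
\begin{gather}
\|y\|_{H^m}+\|y_\tau\|_{H^m}+\varrho\|y_{\tau\tau}\|_2+\Phi(z)+\|\log p\|_\infty\le C,\qquad\det\nabla y\ge c,\label{est1}\\
|g(q)|\le M,\qquad Lz\ge-M,\label{est2}\\
\int_I\Big(\|z_\tau\|_1+\|p_\tau\|_1+\|y_{\tau\tau}\|_{H^1}^2+\cN_\nu(\hat t,q,y_\tau)\Big)\dd\tau\le C.\label{est3}
\end{gather}
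\end{theorem}
\begin{proof}
\textbf{Step 1: Approximate solutions.}
Take $V_j$ finite-dimensional and $\delta=\delta_j>0$, and extend the coefficients to $z\in\R$ by truncating $z$ to $[0,1]$. The approximate system is an ODE with locally Lipschitz right-hand side for $y-y_0\in V_j$ and $z,\log p\in L^\infty(\Omega)$. For $\varrho=0$ it is of first order by \eqref{korn}, and $y_\tau(0)=0$ follows from \eqref{H-0}. Consider its maximal solution.

Clearly $z\le z_0\le1$. Where $z<0$ we have $g\le0$ by \eqref{H-W}, and $L_\delta z\le\|z_-\|_\infty/\delta$. Thus $\|z_-(\tau)\|_\infty\le\delta^{-1}\int_0^\tau\|z_-\|_\infty$, and $z\ge0$.

\step{Step 2: Basic estimates.}
Identity \eqref{bal} holds with $\Phi_\delta,L_\delta$ in place of $\Phi,L$. Since $|\partial_t\cE|\le C\|y\|_{H^1}$, assumptions \eqref{H-a}--\eqref{H-W} and Gronwall's lemma bound all its terms. By \eqref{korn},
\begin{equation}\label{basic}
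\begin{gathered}
\|y\|_{H^m}+\varrho\|y_\tau\|_2^2+\Phi_\delta(z)\le C,\qquad\det\nabla y\ge c,\\
\int\big(\|z_\tau\|_1+\|p_\tau\|_1+\|y_\tau\|_{H^1}^2+\|p_\tau\|_2^2+\nu^{-1}\|z_\tau\|_2^2\big)\dd\tau\le C.
\end{gathered}
\end{equation}
The bound for $\|z_\tau\|_1$ uses only monotonicity. All values of $\oC(\nabla y)$ and $p_0$ lie in a fixed closed ball of $\bbP$. By \eqref{Sp} and convexity, the distance of $p$ from its center cannot increase outside the ball. So $p$ stays in the ball, and the solution is global.

Choose $M\ge\|Lz_0\|_\infty$ with $|g|\le M$. The function $w=L_\delta z$ satisfies $w(0)=J_\delta Lz_0\ge-M$ and
\[
w_\tau=\tfrac\nu\delta\big(J_\delta(w+g)_+-(w+g)_+\big)\ge0\qquad\text{where }w\le-M .
\]
Hence $L_\delta z\ge-M$. This is a bound of Lewy--Stampacchia type, cf.\ \cite{AK}.

\step{Step 3: An enhanced estimate.}
Let $X=\varrho\|y_{\tau\tau}\|_2^2+a(y_\tau,y_\tau)$, so that $X(0)=0$ by \eqref{H-0}. Differentiate \eqref{Sy} and test with $y_{\tau\tau}$:
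\[
\tfrac12X_\tau+b_y(y_{\tau\tau},y_{\tau\tau})\le C\Big((1+\|\nabla y_\tau\|_\infty)\|y_\tau\|_{H^1}+\|z_\tau\|_2+\|p_\tau\|_2+\eps\nu\Big)\|y_{\tau\tau}\|_{H^1}.
\]
Since $\|\nabla y_\tau\|_\infty^2\le CX$, Young's inequality gives
\[
X_\tau+c\|y_{\tau\tau}\|_{H^1}^2\le C\|y_\tau\|_{H^1}^2(1+X)+C\big(\|z_\tau\|_2^2+\|p_\tau\|_2^2+\eps^2\nu^2\big).
\]
By \eqref{basic}, the coefficients have uniformly bounded integrals over all of $I$. Therefore $\sup_IX+\int_I\|y_{\tau\tau}\|_{H^1}^2\dd\tau\le C$.

\step{Step 4: Limit passage.}
By the Arzel\`a--Ascoli theorem, a subsequence of $(y_j,z_j)$ converges in $C(I;C^1\times L^2)$. Here we use that $J_{\delta_j}z_j$ is bounded in $H^1$ and $\|z_j-J_{\delta_j}z_j\|_2^2\le C\delta_j$. Gronwall's lemma in \eqref{Sp} then shows that $p_j$ converges in $C(I;L^2)$. Lemma \ref{l:closed} provides a solution, which inherits the estimates. To complete \eqref{est3}, observe that $\cS_y\le C(\|y_\tau\|_{H^1}+\|y_{\tau\tau}\|_2)$ by \eqref{Sy}.

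\step{Step 5: Uniqueness.}
Let $\tilde y,\tilde z,\tilde p,\tilde g$ be the differences of $y,z,\log p,g$ for two solutions. Monotonicity in \eqref{Sz} gives $\Phi(\tilde z)_\tau+\nu^{-1}\|\tilde z_\tau\|_2^2\le\|\tilde g\|_2\|\tilde z_\tau\|_2$. Test the difference of the equations \eqref{Sy} with $\tilde y_\tau$, using \eqref{korn} and $\nabla y_\tau\in L^\infty$, and use the Lipschitz continuity in \eqref{Sp}. It follows that $N=\varrho\|\tilde y_\tau\|_2^2+a(\tilde y,\tilde y)+\|\tilde z\|_{H^1}^2+\|\tilde p\|_2^2$ satisfies $N_\tau\le CN$. Thus $N=0$.
\end{proof}

\begin{proposition}\label{p:compact}
There are a compact set $\cK\subset\bfQ\times\Hdir$ and constants $\gamma,C>0$, independent of $\eps,\nu,\varrho$, such that the solutions from Theorem \ref{th:visc} satisfy $(q(\tau),y_\tau(\tau))\in\cK$ for all $\tau$, and
\begin{equation}\label{cubic}
\int_I\nu\,\cS_z(q)^3\dd\tau\le C.
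\end{equation}
On $\cK$ one has $\|z\|_{C^\gamma(\overline\Omega)}+\|\log p\|_\infty\le C$.
\end{proposition}
\begin{proof}
By continuity in $\tau$, it is enough to consider almost every $\tau$.

\step{Step 1: The deformation.}
By \eqref{Sy} and \eqref{est1}, $|a(y,\varphi)|\le C\|\varphi\|_{H^1}$ for $\varphi\in V$. Any two values $y_1,y_2$ therefore satisfy $\|y_1-y_2\|_{H^m}^2\le C\|y_1-y_2\|_{H^1}$. So the values of $y$ are precompact in $H^m$. Those of $y_\tau$ are precompact in $H^1$ by \eqref{est1}.

\step{Step 2: The damage variable.}
In the time $\sigma=\nu\tau$, the function $w=z-z_0$ solves
\[
w_\sigma+Lw=h:=\min\{Lz,-g\}-Lz_0,\qquad w(0)=0,
\]
and $|h|\le2M$ by \eqref{est2}. On a Lipschitz domain, the De Giorgi--Nash estimate gives $\|e^{-\sigma L}\|_{L^\infty\to C^\gamma}\le C(1+\sigma^{-\gamma/2})$ for some $\gamma\in(0,1)$; see \cite{GSC}. Duhamel's formula for the operator $L+1$ then bounds $w$ in $C^\gamma(\overline\Omega)$, uniformly in time. Likewise $z_0=(L+1)^{-1}(Lz_0+z_0)\in C^\gamma$. Since $\int_\Omega Lz=0$ and $Lz\ge-M$, we have $\|Lz\|_1\le2M|\Omega|$. Any two values thus satisfy $\|\nabla(z_1-z_2)\|_2^2\le C\|z_1-z_2\|_\infty$, which gives precompactness in $H^1$.

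To prove \eqref{cubic}, extend $h$ by zero outside $(0,T/\eps)$, and extend $w$ to $\R$ as the corresponding solution. Then $\psi=\|w_\sigma\|_2$ is bounded in $L^2(\R)$, by \eqref{est3} and because $\int_{T/\eps}^\infty\psi^2\le\Phi(w(T/\eps))$. The map $h\mapsto w_\sigma$ is bounded on $L^2(\R;L^2)$. Off the diagonal it has the kernel $-Le^{-\sigma L}1_{\sigma>0}$, whose derivative has norm at most $C\sigma^{-2}$. It is therefore a Calder\'on--Zygmund operator, and maps compactly supported functions in $L^\infty(\R;L^2)$ boundedly into $\mathrm{BMO}(\R;L^2)$ \cite{RRT}. Hence $\psi$ is bounded in $\mathrm{BMO}(\R)$, and the interpolation inequality $\int\psi^3\le C\|\psi\|_{\rm BMO}\int\psi^2$ gives \eqref{cubic}.

\step{Step 3: The plastic variable.}
Fix two points $x_1,x_2$ at which \eqref{Sp} holds, and let the index $i$ denote evaluation at $x_i$. Set $d_i=d(\oC_i,p_i)$, $f_i=G(z_i)d_i-K(z_i)$, and $\beta_i=(f_i)_+=|\partial_\tau p_i|$. Equation \eqref{Sp} reads $\partial_\tau p_i=-\beta_i\nabla d(\oC_i,\cdot)(p_i)$. By geodesic convexity,
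\[
-\langle\Log_{p_1}p_2,\partial_\tau p_1\rangle\le\beta_1\big(d(\oC_1,p_2)-d_1\big)\le\beta_1\big(d_2-d_1+d(\oC_1,\oC_2)\big).
\]
Adding the same inequality with the indices exchanged, we find
\[
\tfrac12\partial_\tau d(p_1,p_2)^2\le(\beta_1-\beta_2)(d_2-d_1)+(\beta_1+\beta_2)\,d(\oC_1,\oC_2).
\]
Now $G(z_1)(d_2-d_1)=f_2-f_1+O(|z_1-z_2|)$ and $(\beta_1-\beta_2)(f_2-f_1)\le0$. After decreasing $\gamma$, both $z$ and $\nabla y$ are bounded in $C^\gamma$. Hence
\[
\partial_\tau d(p_1,p_2)^2\le C(\beta_1+\beta_2)\,|x_1-x_2|^\gamma .
\]
We integrate in space and time and use the bound on $\int_I\|p_\tau\|_1$. For $\zeta\in\R^n$ and all $\tau$,
\[
\int_{\Omega\cap(\Omega-\zeta)}d\big(p(\tau,x+\zeta),p(\tau,x)\big)^2\dd x\le\int_{\Omega\cap(\Omega-\zeta)}d\big(p_0(x+\zeta),p_0(x)\big)^2\dd x+C|\zeta|^\gamma .
\]
Since $p$ is uniformly bounded, the Kolmogorov--Riesz theorem gives precompactness in $L^2$.
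\end{proof}

\section{The limit of vanishing viscosity and inertia}\label{s:4}
Fix sequences $\eps_k,\nu_k\in(0,1]$ and $\varrho_k\in[0,1]$ with
\begin{equation}\label{param}
\eps_k\to0,\qquad\nu_k\to\nu\in[0,1],\qquad\varrho_k\to\varrho\in[0,1].
\end{equation}
Let $q_k$ be the viscous solutions. We apply Section \ref{s:3} with $T+1$ in place of $T$, so that the solutions and their estimates extend beyond the final time.

\subsection*{Rescaling}
We use a variant of the Energy-Dissipation arclength of \cite{MRS-JEMS,CR}:
\[
s_k(\tau)=\frac1{S_k}\int_0^\tau\Big(\eps_k\nu_k+\|\partial_\tau z_k\|_1+\|\partial_\tau p_k\|_1+\cN_{\nu_k}\Big)\dd\tau',
\]
where $S_k$ is chosen so that $s_k(T/(\eps_k\nu_k))=1$. By \eqref{est3}, $T\le S_k\le C$. The length of $y_k$ does not appear. Let $\tau_k$ be the inverse of $s_k$ on $[0,1]$, and put
\begin{gather*}
\sft_k=\eps_k\nu_k\tau_k,\qquad\sfq_k=(\sfy_k,\sfz_k,\sfp_k)=q_k\circ\tau_k,\qquad\sfv_k=(\partial_\tau y_k)\circ\tau_k,\\
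\sfe_k=\cE(\sft_k,\sfq_k)+\tfrac{\varrho_k}2\|\sfv_k\|_2^2,\qquad\cM_k=\tau_k'\,\cV_{\nu_k}(\sfq_k,\sfv_k).
\end{gather*}
Let $\sfD_k(s)$ be $\Diss(0,s)$ for the curve $(\sfz_k,\sfp_k)$. Almost everywhere in $(0,1)$,
\begin{gather}
\sft_k'+\|\sfz_k'\|_1+\|\sfp_k'\|_1+\tau_k'\,\cN_{\nu_k}(\sft_k,\sfq_k,\sfv_k)=S_k,\label{norm}\\
\sfe_k'+\sfD_k'+\cM_k=\partial_t\cE(\sft_k,\sfq_k)\,\sft_k',\label{balk}\\
\Phi(\sfz_k)'=-\cS_z(\sfq_k)\|\sfz_k'\|_2-(g(\sfq_k),\sfz_k'),\qquad\cS_z(\sfq_k)\|\sfz_k'\|_2\le\cM_k\le C.\label{phik}
\end{gather}

\subsection*{Admissible curves and Balanced Viscosity solutions}
\begin{definition}\label{def:adm}
A Borel map $(\sft,\sfq,\sfv):[0,1]\to[0,T]\times\bfQ\times\Hdir$ with relatively compact range is an \emph{admissible parameterized curve} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\sft$ is nondecreasing and onto, $\sfz$ is nonincreasing and continuous in $C(\overline\Omega)$, and $\sfp$ is uniformly bounded. The curves $\sfz,\sfp$ are Lipschitz in $L^1$. The functions $\sft$, $\Phi(\sfz)$, and $\sfe=\cE(\sft,\sfq)+\frac\varrho2\|\sfv\|_2^2$ are Lipschitz.
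\item[(A2)] The sets $B=\{\cN_\nu(\sft,\sfq,\sfv)>0\}$ and $Z=\{\cS_z(\sfq)>0\}$ are open in $[0,1]$, and $\sft$ is locally constant on $B\cup Z$. On $Z$ the curve $\sfz$ is locally Lipschitz in $L^2$. Moreover, $\sfz'=0$ and $\Phi(\sfz)'=0$ a.e.\ on $\{\cS_z(\sfq)=\infty\}$.
\item[(A3)] There is a locally Lipschitz $\theta:B\to\R$ with $\theta'\ge0$ such that, on every compact interval in $B$, one has $(\sfq,\sfv)=(\hat q,\hat y_\tau)\circ\theta$ for a solution $\hat q$ of Problem \ref{prob} with parameters $\varrho,\nu$ and with the load frozen at the value of $\sft$.
\item[(A4)] For $s\notin B$, the point $\sfy(s)$ and all limit points of $\sfy(r)$ as $r\to s$ lie in one compact connected set of critical points of $\cE(\sft(s),\cdot,\sfz(s),\sfp(s))$ with energy $\sfe(s)$.
\end{itemize}
\end{definition}
For such a curve, $\sfD(s)=\Diss(0,s)$ is Lipschitz. The \emph{vanishing-viscosity contact potential} along the curve is
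\[
\cM=\theta'\,\cV_\nu(\sfq,\sfv)\ \text{ on }B,\qquad\cM=\|\sfz'\|_2\,\cS_z(\sfq)\ \text{ on }Z\setminus B,\qquad\cM=0\ \text{ elsewhere.}
\]

\begin{definition}\label{def:BV}
An admissible curve is a \emph{(parameterized) Balanced Viscosity solution} to \eqref{RIS}, with parameters $\varrho,\nu$, if for all $s\in[0,1]$
\begin{equation}\label{EDB}
\sfe(s)+\sfD(s)+\int_0^s\cM\dd r=\sfe(0)+\int_0^s\partial_t\cE(\sft,\sfq)\,\sft'\dd r .
\end{equation}
\end{definition}

\begin{remark}
Outside $B\cup Z$ the velocity $\sfv$ and all three slopes vanish. If $\nu>0$, then $Z\subset B$. If $\nu=0$, damage is frozen on $B$, and it can move viscously only once $y$ and $p$ have relaxed. For $\varrho=0$, \eqref{S} gives, on $B$,
\[
\cM=\big(b_{\sfy}(\sfy',\sfy')+\|\sfp'\|_2^2+\nu^{-1}\|\sfz'\|_2^2\big)^{1/2}\big(\|\rmD_y\cE\|_*^2+\cS_p^2+\nu\cS_z^2\big)^{1/2},
\]
where $\|\cdot\|_*$ is the norm dual to $b_{\sfy}$, and the terms in $z$ are omitted if $\nu=0$. We thus recover the viscous parts of the single-rate and multi-rate contact potentials in \cite[Sec.~6]{CR}. For $\varrho>0$ the transitions retain inertia, as in \cite{RSS}.
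\end{remark}

The next chain-rule estimate is the core of the argument. It requires no differentiability of $\sfy$.

\begin{lemma}\label{l:chain}
Along every admissible curve,
\begin{equation}\label{chain}
\sfe'+\sfD'+\cM\ge\partial_t\cE(\sft,\sfq)\,\sft'\qquad\text{a.e.\ in }(0,1).
\end{equation}
\end{lemma}
\begin{proof}
On $B$ we have $\sft'=0$, and equality follows from (A3) and Lemma \ref{l:bal}. For the complement of $B$, consider
\[
\cF(s,y)=\cE(\sft(s),y,\sfz(s),\sfp(s)),\qquad s\in(0,1),\quad y\in y_0+V,\quad\min\det\nabla y>0 .
\]
The $j$-th differential in $y$ of the integral term is $\int_\Omega\partial_F^j\Psi(\nabla y,\sfz,\sfp)[\nabla\varphi_1,\dots,\nabla\varphi_j]\dd x$. Since $V\subset C^1(\overline\Omega)$, it is locally Lipschitz in $y$, and Lipschitz in $(\sfz,\sfp)$ \emph{with respect to the $L^1$ norm}. By (A1), $\cF$ is of class $\mathscr L$ in the sense of Appendix \ref{s:A}. Its Hessian is the coercive form $a$ plus a form that is bounded on $H^1$, so it is Fredholm.

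For $s\notin B$ we have $\rmD_y\cF(s,\sfy(s))=0$ and $\sfv(s)=0$, hence $\cF(s,\sfy(s))=\sfe(s)$. Theorem \ref{th:env} gives, for a.e.\ $s\notin B$,
\begin{equation}\label{frozen}
\sfe'(s)=\lim_{h\downarrow0}\frac{\cF(s+h,\sfy(s))-\cF(s,\sfy(s))}h .
\end{equation}
Fix such an $s$ at which the derivatives in \eqref{chain} and (A2) exist. Write $(y,z,p)=\sfq(s)$ and $(z_h,p_h)=(\sfz,\sfp)(s+h)$, and set $d_0=d(\oC(\nabla y),p)$ and $d_h=d(\oC(\nabla y),p_h)$. Pointwise in $\Omega$,
\[
\Psi(\nabla y,z_h,p_h)-\Psi(\nabla y,z,p)\ge\partial_z\Psi\,(z_h-z)+G(z)d_0(d_h-d_0)-C|z_h-z|\big(|z_h-z|+d(p_h,p)\big).
\]
By (A1), the integral of the last term is at most $Ch\|z_h-z\|_\infty=o(h)$. For the same reason,
\[
\sfD(s+h)-\sfD(s)\ge\kappa\|z_h-z\|_1+\int_\Omega K(z)\,d(p_h,p)\dd x+o(h).
\]
Combining these estimates with \eqref{frozen}, we obtain
\begin{equation}\label{incr}
h\big(\sfe'+\sfD'-\partial_t\cE\,\sft'\big)(s)\ge I_z(h)+I_p(h)+o(h),
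\end{equation}
where
\begin{align*}
I_z(h)&=\Phi(z_h)-\Phi(z)+(g,z_h-z),\\
I_p(h)&=\int_\Omega\big(K(z)\,d(p_h,p)-G(z)d_0(d_0-d_h)\big)\dd x .
\end{align*}
Since $\cS_p=0$, we have $G(z)d_0\le K(z)$. The triangle inequality then shows that the integrand of $I_p$ is nonnegative. If $\cS_z<\infty$, convexity of $\Phi$ and $z_h\le z$ give
\begin{equation}\label{Iz}
I_z(h)\ge(\nabla z,\nabla(z_h-z))+(g,z_h-z)\ge-\cS_z\|z_h-z\|_2=-h\cM(s)+o(h).
\end{equation}
At almost every point where $\cS_z=\infty$, (A2) gives $I_z(h)=o(h)$. This proves \eqref{chain}.
\end{proof}

\begin{proposition}\label{p:char}
An admissible curve is a BV solution if and only if \eqref{EDB} holds at $s=1$ with $\le$ in place of $=$. In that case, for a.e.\ $s\notin B\cup Z$ and with the notation of the preceding proof,
\begin{equation}\label{flow}
(\nabla z,\nabla(z_h-z))+(g,z_h-z)=o(h),\qquad\big\|K(z)\,d(p_h,p)-G(z)d_0(d_0-d_h)\big\|_1=o(h).
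\end{equation}
\end{proposition}
\begin{proof}
The upper estimate forces equality in \eqref{chain} almost everywhere, which is \eqref{EDB}. Outside $B\cup Z$ the left-hand side of \eqref{incr} then vanishes. Both quantities in \eqref{flow} are nonnegative, and by \eqref{Iz} their sum is at most $I_z(h)+I_p(h)$.
\end{proof}
Relations \eqref{flow} are the incremental forms of $(-\Delta z+\partial_z\Psi-\kappa)\dot z=0$ and $K(z)|\dot PP^{-1}|=\Sigma:\dot PP^{-1}$. Together with $\cS_z=\cS_p=0$, they express the flow rules \eqref{RIS-z} and \eqref{RIS-p}.

\subsection*{Existence of BV solutions}
\begin{theorem}\label{th:main}
Assume \eqref{H-a}--\eqref{H-0} and \eqref{param}. There exist a subsequence and a BV solution $(\sft,\sfq,\sfv)$ to \eqref{RIS}, with parameters $\varrho,\nu$, such that:
\begin{enumerate}
\item uniformly on $[0,1]$, one has $\sft_k\to\sft$, $\sfe_k\to\sfe$, $\sfD_k\to\sfD$, $\sfz_k\to\sfz$ in $H^1(\Omega)\cap C(\overline\Omega)$, and $\sfp_k\to\sfp$ in $L^2(\Omega;\bbP)$;
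\item the viscous dissipation rates $\cM_k$ converge to $\cM$ weakly$^*$ in $L^\infty(0,1)$;
\item the graphs of $(\sfy_k,\sfv_k)$ converge in the Hausdorff distance of $[0,1]\times H^m\times H^1$. The fibers $Y(s)$ of the limit are compact and connected, with $(\sfy(s),\sfv(s))\in Y(s)$ and $(y_0,0)\in Y(0)$. For $s\in B$ the fiber is a single point. For $s\notin B$ it consists of pairs $(y,0)$, where $y$ is a critical point of $\cE(\sft(s),\cdot,\sfz(s),\sfp(s))$ with energy $\sfe(s)$.
\end{enumerate}
In particular, if these sets of critical points are totally disconnected, then $\sfy$ is continuous and $\sfy_k\to\sfy$ uniformly in $H^m$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.}
By \eqref{norm}--\eqref{phik}, the functions $\sft_k,\sfe_k,\sfD_k,\Phi(\sfz_k)$ are equi-Lipschitz, and $\sfz_k,\sfp_k$ are equi-Lipschitz in $L^1$. By Proposition \ref{p:compact}, along a subsequence $\sft_k,\sfe_k,\sfz_k,\sfp_k$ converge as stated in (1). We may also assume that, weakly$^*$ in $L^\infty(0,1)$,
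\[
\sfD_k'\to\overline D,\qquad\cM_k\to\overline{\cM},\qquad\partial_t\cE(\sft_k,\sfq_k)\,\sft_k'\to\overline\Pi .
\]
By \eqref{balk} and the lower semicontinuity of $\Diss$ on every interval,
\begin{equation}\label{limbal}
\sfe'+\overline D+\overline{\cM}=\overline\Pi,\qquad\overline D\ge\sfD'.
\end{equation}

Put $X_k=(\sfy_k,\sfv_k)$. Its graphs lie in a fixed compact set, so a subsequence of them converges in the Hausdorff distance. Let $Y(s)$ be the fibers of the limit. Every $X\in Y(s)$ is the limit of $X_k(r_k)$ for some $r_k\to s$. Conversely, every limit point of such a sequence lies in $Y(s)$. We evaluate functionals at $X=(y,v)\in Y(s)$ by completing it with $\sft(s),\sfz(s),\sfp(s)$. By continuity,
\begin{equation}\label{sameE}
\cE+\tfrac\varrho2\|v\|_2^2=\sfe(s)\qquad\text{on }Y(s).
\end{equation}
Each $Y(s)$ is connected. Otherwise it would split into two nonempty compact sets $Y_1,Y_2$ at distance $2\eta>0$. The continuous curves $X_k$ approach both sets at parameters tending to $s$. Hence $\operatorname{dist}(X_k(r_k),Y_1)=\eta$ for some $r_k\to s$, and a limit point gives a contradiction.

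\step{Step 2: The fast transitions.}
Let $B$ be the set of $s_0$ such that $\cN_\nu>0$ at some $X_0\in Y(s_0)$. Fix such $s_0$ and $X_0$. By lower semicontinuity there is $\eta>0$ such that, for large $k$, we have $\cN_{\nu_k}(\sft_k,\sfq_k,\sfv_k)(s)\ge\eta$ whenever $|s-s_0|\le\eta$ and $\|X_k(s)-X_0\|\le\eta$. At such points, \eqref{norm} gives $\tau_k'\le C/\eta$. By \eqref{est1} and \eqref{est3}, the pairs $(y_k,\partial_\tau y_k)$ are uniformly $\frac12$-H\"older in $\tau$, with values in $H^m\times H^1$.

Start from $r_k\to s_0$ with $X_k(r_k)\to X_0$. The last two bounds show that $X_k$ cannot leave the ball of radius $\eta$ around $X_0$ within a fixed neighborhood of $s_0$. On that neighborhood the $\tau_k$ are equi-Lipschitz and the $X_k$ are equicontinuous. Thus $Y$ is single-valued and continuous near $s_0$, and $B$ is open. Also $\sft_k'=\eps_k\nu_k\tau_k'\to0$ near $s_0$, so $\sft$ is locally constant on $B$.

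Choose a point $s_*$ in each component of $B$. By a diagonal argument, $\theta_k=\tau_k-\tau_k(s_*)$ converges locally uniformly on that component to a locally Lipschitz, nondecreasing $\theta$. Let $[s_1,s_2]$ lie in the component, and consider the shifted solutions $q_k(\tau_k(s_1)-\theta(s_1)+\cdot\,)$ on $[\theta(s_1),\theta(s_2)+1]$. Together with their velocities, they take values in $\cK$ and are equicontinuous in $H^m\times L^2\times L^2\times H^1$. A subsequence therefore converges uniformly in the topology of $\cK$. By Lemma \ref{l:closed}, the limit $\hat q$ solves Problem \ref{prob} with the load frozen at $\sft(s_1)$. Moreover $(\sfq_k,\sfv_k)\to(\hat q,\hat y_\tau)\circ\theta$ on $[s_1,s_2]$, which gives (A3). Fatou's lemma in the variable $\tau$ yields
\begin{equation}\label{lowB}
\int_{s_1}^{s_2}\overline{\cM}\dd s\ge\int_{\theta(s_1)}^{\theta(s_2)}\cV_\nu(\hat q,\hat y_\tau)\dd\tau .
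\end{equation}

\step{Step 3: Selection of the deformation.}
Let $\lambda(s)=\min_{Y(s)}\cS_z\in[0,\infty]$, a lower semicontinuous function. We choose $(\sfy(s),\sfv(s))\in Y(s)$ to be a minimizer of $\cS_z$. If $\lambda(s)=0$, we require in addition that it \emph{maximizes the power} $\partial_t\cE$ among the minimizers. The maximal power is upper semicontinuous on the closed set $\{\lambda=0\}$. So the permitted choices form a Borel set with nonempty compact sections, and a Borel selection exists \cite[Thm.~28.8]{Kec}.

The set $B$ of Step 2 agrees with the one in (A2), and $Z=\{\lambda>0\}$ is open. For $s\notin B$, the functional $\cN_\nu$ vanishes on all of $Y(s)$. Together with \eqref{sameE}, this proves (A1), (A4), and assertion (3).

\step{Step 4: The viscous motion of damage.}
Let $\Lambda>0$, and let $[s_1,s_2]\subset\{\lambda>\Lambda\}$. By compactness and lower semicontinuity, $\cS_z(\sfq_k)\ge\Lambda$ on $[s_1,s_2]$ for large $k$. By \eqref{est3},
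\begin{equation}\label{slow}
\int_0^1\cS_z(\sfq_k)^2\,\sft_k'\dd s\le C\eps_k,
\end{equation}
so $\sft$ is constant on $[s_1,s_2]$. By \eqref{phik}, $\Lambda\|\sfz(s_2)-\sfz(s_1)\|_2\le\int_{s_1}^{s_2}\overline{\cM}\dd s$. Thus $\sfz$ is locally Lipschitz in $L^2$ on $Z$. Letting $\Lambda$ range over the rationals, we get
\begin{equation}\label{lowZ}
\overline{\cM}\ge\lambda\,\|\sfz'\|_2\qquad\text{a.e.\ on }Z.
\end{equation}
In particular $\sfz'=0$ a.e.\ on $\{\lambda=\infty\}$. For $\Lambda\ge1$, \eqref{phik} and \eqref{est2} also give
\[
|\Phi(\sfz_k)'|\le C\Lambda^{-1}\cS_z(\sfq_k)^2\|\sfz_k'\|_2=C\Lambda^{-1}\nu_k\,\cS_z(\sfq_k)^3\,\tau_k'\qquad\text{on }[s_1,s_2].
\]
We apply this on finite unions of such intervals and use \eqref{cubic}. It follows that $\int_{\{\lambda>\Lambda\}}|\Phi(\sfz)'|\dd s\le C/\Lambda$. Hence $\Phi(\sfz)'=0$ a.e.\ on $\{\lambda=\infty\}$. This completes (A2), so the curve is admissible. By \eqref{lowB} and \eqref{lowZ}, $\overline{\cM}\ge\cM$ a.e.\ in $(0,1)$.

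\step{Step 5: The Energy-Dissipation balance.}
Let $\pi_k$ be the image of the measure $\sft_k'\dd s$ under the map $s\mapsto(s,\sfq_k(s),\sfv_k(s))\in[0,1]\times\cK$, and let $\pi$ be a weak$^*$ limit point. The first marginal of $\pi$ is $\sft'\dd s$. On its support, $(z,p)=(\sfz(s),\sfp(s))$ and $(y,v)\in Y(s)$. By \eqref{slow} and lower semicontinuity, $\cS_z=0$ $\pi$-almost everywhere. The choice made in Step 3 therefore implies that $\partial_t\cE(\sft(s),q)\le\partial_t\cE(\sft(s),\sfq(s))$ for $\pi$-a.e.\ $(s,q,v)$. For continuous $\varphi\ge0$ we deduce
\[
\int_0^1\varphi\,\overline\Pi\dd s=\int\varphi(s)\,\partial_t\cE(\sft(s),q)\dd\pi\le\int_0^1\varphi\,\partial_t\cE(\sft,\sfq)\,\sft'\dd s .
\]
Combining this with \eqref{limbal} and Lemma \ref{l:chain}, we find that almost everywhere
\[
\partial_t\cE(\sft,\sfq)\,\sft'\le\sfe'+\sfD'+\cM\le\sfe'+\overline D+\overline{\cM}=\overline\Pi\le\partial_t\cE(\sft,\sfq)\,\sft'.
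\]
All these inequalities are thus equalities. This proves \eqref{EDB}, and shows that $\overline D=\sfD'$ and $\overline{\cM}=\cM$, which completes (1) and (2). Finally, if every $Y(s)$ is a point, Hausdorff convergence of the graphs is uniform convergence to a continuous curve.
\end{proof}

We now return to the time variable $t$. Let $J$ be the countable set of times for which $\sft^{-1}(t)$ is not a single point. For $t\notin J$, put $s(t)=\sft^{-1}(t)$ and $q(t)=\sfq(s(t))$. For $t\in J$, put $\mu_t=\int_{\sft^{-1}(t)}\cM\dd s$.

\begin{corollary}\label{cor:time}
Regard the viscous solutions as functions of $t$. Along the subsequence of Theorem \ref{th:main},
\[
\Big(\eps_k\nu_k\,b_{y_k}(\dot y_k,\dot y_k)+\eps_k\nu_k\|\dot p_k\|_2^2+\eps_k\|\dot z_k\|_2^2\Big)\dd t\ \overset{*}{\rightharpoonup}\ \sum_{t\in J}\mu_t\,\delta_t
\]
as measures on $[0,T]$. For every $t\notin J$, the kinetic energy tends to zero, $(z_k(t),p_k(t))\to(z(t),p(t))$, and $\cE(t,q_k(t))\to\cE(t,q(t))$. Moreover, the three slopes vanish at $(t,q(t))$, and
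\[
\cE(t,q(t))+\sfD(s(t))+\sum_{r\in J,\ r<t}\mu_r=\cE(0,q_0)+\int_0^t\partial_t\cE(r,q(r))\dd r .
\]
\end{corollary}
\begin{proof}
The measures on the left are the images of $\cM_k\dd s$ under $\sft_k$. They converge to the image of $\cM\dd s$ under $\sft$. This is concentrated on $\sft(B\cup Z)$, a subset of $J$ by (A2). If $t\notin J$, then $\sft_k^{-1}(t)\to s(t)\notin B\cup Z$. The remaining claims follow from Theorem \ref{th:main} and a change of variables in \eqref{EDB}.
\end{proof}

\begin{remark}\label{rmk:sharp}
Two elementary examples explain the form of the result.

First, smooth nonconvex energies admit no length bound in general. On $\R^2$ take $\frac14(|u|^2-1)^2-\ell(t)\cdot u$, with $\ell(t)=e^{-1/(1-t)}(\cos\frac1{1-t},\sin\frac1{1-t})$ for $t<1$ and $\ell=0$ afterwards. The slowly driven gradient flow that starts at the global minimizer follows it for $t<1$, and this minimizer winds infinitely often around the origin. The limit has infinite length and accumulates on the whole unit circle as $t\uparrow1$.

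Second, without a gradient term the dissipation of a nonconvex material need not become atomic. For a bar under traction and a constant body force, the strain solves $\eps\dot F+W'(F)=t-x$ at each point $x$. If $W'$ is not monotone, every point snaps through at its own time, and the limiting viscous dissipation is spread over an interval of times.
\end{remark}

\appendix
\section{An envelope theorem for critical points}\label{s:A}
Let $H$ be a separable Hilbert space and let $U\subset\R\times H$ be open. A map $\cF$ from $U$ to a Banach space is \emph{of class $\mathscr L$} if $\cF(s,\cdot)$ is $C^\infty$ and its differentials $\rmD^j\cF$ in the second variable, $j\ge0$, are locally Lipschitz on $U$.

\begin{theorem}\label{th:env}
Let $\cF:U\to\R$ be of class $\mathscr L$, and suppose that $\rmD^2\cF(s,u)$ is Fredholm whenever $\rmD\cF(s,u)=0$. Let $e$ be a real function on an interval, differentiable almost everywhere. Then, for almost every $s$ and for every $u$ with $(s,u)\in U$,
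\[
\rmD\cF(s,u)=0\ \text{ and }\ \cF(s,u)=e(s)\qquad\Longrightarrow\qquad\partial_s\cF(s,u)\ \text{exists and equals }e'(s).
\]
\end{theorem}
Taking $\cF$ independent of $s$ and $e(s)=s$ gives Sard's theorem.

\begin{proof}
Since $\rmD\cF$ is locally Lipschitz, we have locally
\begin{equation}\label{mixed}
|\cF(r,w)-\cF(r,u)-\cF(s,w)+\cF(s,u)|\le C|r-s|\,\|w-u\|.
\end{equation}
For a.e.\ $s$, the derivative $\partial_s\cF(s,u)$ exists for all $u$ in a countable dense set. By \eqref{mixed}, it then exists for all $u$. Let $E(\cF)$ be the set of $(s,u)$ at which $\rmD\cF=0$, $\cF=e(s)$, and the derivatives $\partial_s\cF(s,u)$ and $e'(s)$ exist and differ. We must show that the projection of $E(\cF)$ on the $s$-axis is negligible. By separability, it is enough to do so locally.

\step{Step 1: Reduction.}
Suppose that $H=H_1\oplus H_2$, and that $\Theta$ is an $H_2$-valued map of class $\mathscr L$ whose differential in $u_2$ is invertible at a zero of $\Theta$. Near that point, the contraction principle represents $\{\Theta=0\}$ as a graph $u_2=\phi(s,u_1)$, with $\phi$ Lipschitz and smooth in $u_1$. The formulae for the derivatives of an implicit function show that $\phi$ is of class $\mathscr L$. So is $\widetilde\cF(s,u_1)=\cF(s,u_1+\phi(s,u_1))$.

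Let $(s,u)\in E(\cF)$ lie on the graph. Then $u_1$ is critical for $\widetilde\cF(s,\cdot)$, with value $e(s)$. Since $\rmD\cF(s,u)=0$ and both $\phi$ and $\rmD\cF$ are Lipschitz,
\[
\widetilde\cF(r,u_1)-\cF(r,u)=O(|r-s|^2).
\]
Hence $\partial_s\widetilde\cF(s,u_1)=\partial_s\cF(s,u)$, and $(s,u_1)\in E(\widetilde\cF)$.

At a given point of $E(\cF)$, take $H_1=\ker\rmD^2\cF$ and $H_2=H_1^\perp$, and let $\Theta$ be the $H_2$-component of the gradient. The Hessian is self-adjoint and Fredholm, so the reduction applies and $H_1$ is finite-dimensional. We may therefore assume that $H=\R^N$.

\step{Step 2: Induction on $N\ge0$.}
For a multi-index $\alpha$ with $|\alpha|\ge1$ and an index $i$, consider the points of $E(\cF)$ at which $\partial^\alpha\cF=0$ and $\partial_i\partial^\alpha\cF\ne0$. Step 1 with $\Theta=\partial^\alpha\cF$ reduces the dimension by one. By induction, these points have negligible projection. For $N=0$ there are no such points.

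At each remaining point $(s,u)\in E(\cF)$, all derivatives in $u$ of positive order vanish. If $(r,w)\in E(\cF)$ is close to $(s,u)$, then Taylor's formula and \eqref{mixed} give
\[
|e(r)-\cF(r,u)|=|\cF(r,w)-\cF(r,u)|\le C|r-s|\,|w-u|+C|w-u|^{N+1}.
\]
The left-hand side is at least $c|r-s|$, because $e-\cF(\cdot,u)$ vanishes at $s$ and has a nonzero derivative there. So there is $j\in\mathbb N$, depending on $(s,u)$, such that
\[
|r-s|\le j\,|w-u|^{N+1}\qquad\text{for all }(r,w)\in E(\cF)\text{ within distance $1/j$ of }(s,u).
\]
Let $E_j$ be the set of points of $E(\cF)$ with this property, and take a subset of $E_j$ of diameter at most $1/j$. Its projection on $\R^N$ is covered by $C\eta^{-N}$ sets of diameter at most $\eta$. The points above each of these sets have $s$-coordinates in an interval of length $j\eta^{N+1}$. The projection on the $s$-axis thus has outer measure at most $Cj\eta$. Letting $\eta\downarrow0$ and taking countable unions concludes the proof.
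\end{proof}

\end{document}
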